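\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb R}
\def\LL{\mathcal L}
\def\EE{\mathcal E}
\def\BB{\mathcal B}
\def\nn{\mathbf n}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{On the landscapes that maximize the sustainable yield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a population that diffuses in the plane, grows logistically at a spatially dependent rate, and is harvested at a constant rate. We ask how a given proportion of favorable habitat should be arranged so that the maximum sustainable yield is as large as possible. We solve this problem exactly when the contrast between the two habitats is small and the proportion is close to one half. Equally spaced straight corridors, with a well-defined period, are optimal among all measurable landscapes, and they are the only periodic optimizers. No symmetry, period cell or perimeter penalty is imposed on the competitors.

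The proof rests on an explicit calibration, which also gives a sharp Landau--Kolmogorov inequality on two-dimensional tori. We further show that aggregation at large scales is harmful at every contrast, and that corridors can cease to be optimal when the favorable habitat is scarce.
\end{abstract}

\maketitle

\section{Introduction}

A well-mixed logistic population harvested under a quota $\delta$ obeys $U'=U(\mu-\nu U)-\delta$. The largest quota that it can bear, its maximum sustainable yield, is $\mu^2/(4\nu)$. If individuals move through a heterogeneous landscape, as in the model of Shigesada, Kawasaki, and Teramoto \cite{skt}, the equation becomes
\begin{equation}\label{evo}
u_t=D\Delta u+u(\mu(x)-\nu u)-\delta ,
\end{equation}
and the maximum sustainable yield $\delta^*$ depends on the geometry of the landscape $\mu$.

Roques and Chekroun \cite{rc} showed that $\delta^*$ governs the long-time behavior of this model, with harvesting switched off at very low densities, and they bounded it in terms of a principal eigenvalue and eigenfunction. They regarded the dependence of $\delta^*$ on fragmentation as hard to analyze, and studied it numerically on planar landscapes made of two kinds of habitat. In their samples, $\delta^*$ tended to increase with aggregation. Later simulations on the placement of protected areas showed that fragmentation can act in both directions \cite{rc2}. The underlying question is which arrangement of a given amount of favorable habitat supports the largest harvest.

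The same question has been much studied for two other criteria. For persistence without harvesting, rearrangement inequalities favor aggregated habitats \cite{bhr}, \cite{cc}, \cite{rh}. For the total population size, optimal resources take only two values; they are concentrated for fast diffusion and fragment for slow diffusion \cite{mnp1}, \cite{mnp2}, \cite{mrb}. Explicit optimizers have been found on an interval, in regimes where they consist of one patch \cite{hl}, \cite{mnp1}. These results do not identify a fragmented optimal pattern in the plane, and we know of no earlier determination of an optimal landscape for $\delta^*$.

Here we prove that, for an open set of contrasts and habitat proportions, the optimal landscape for $\delta^*$ is exactly a periodic array of straight corridors. Its period is close to $\sqrt{40D/\bar\mu}$, where $\bar\mu$ is the mean growth rate. The problem is invariant under rotations and translations, so this is a result of spontaneous pattern formation.

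For isotropic energies consisting of a perimeter and a nonlocal repulsion, exact stripe formation was proved by Daneri and Runa \cite{dr} and, for the Ohta--Kawasaki energy, by Reggiani \cite{re1}, \cite{re2}. The work closest to ours in method is \cite{re2}. It uses a calibration built from the potential of the competitor, and it treats nearly equal volume fractions through a cancellation of the total curvature. Both features appear below. Our problem, however, has no perimeter term, so there is no interface energy to calibrate and the regularity theory of almost minimal surfaces is not available. Its state equation is also nonlinear. We need a different calibration, and estimates that hold for arbitrary measurable habitats. Our division of the plane into good and bad regions is in the spirit of \cite{gs}.

In section~2, we formulate the problem, and state and prove the main results. In section~3, we show that some restriction on the proportion of favorable habitat is necessary. Section~4 discusses the results and their limits.

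\section{Mathematical analysis of the optimal landscape problem}

All the proofs are gathered in section~\ref{proofs}.

\subsection{Formulation of the problem}

Let $D,\nu>0$ be constants. A \emph{landscape} is a function $\mu\in L^\infty(\R^2)$. The steady states of \eqref{evo} solve
\begin{equation}\label{sta}
D\Delta p+p(\mu(x)-\nu p)=\delta\quad\text{in }\R^2 .
\end{equation}
Solutions are taken in $W^{2,4}_{loc}\subset C^{1,1/2}_{loc}$. A function is called \emph{periodic} if it is invariant under some lattice of rank two, and $\av{\cdot}$ then denotes its mean value.

\begin{definition}
A quota $\delta\ge0$ is \emph{sustainable} if \eqref{sta} has a bounded solution with $\inf p>0$. The \emph{maximum sustainable yield} $\delta^*[\mu]$ is the supremum of the sustainable quotas, or $0$ if there is none.
\end{definition}

We shall often use the following standard fact. If \eqref{sta} has a bounded subsolution with positive infimum, then monotone iteration from a large constant gives a solution above it, and this solution has all the translation invariances of $\mu$. In particular, every quota below $\delta^*[\mu]$ is sustainable.

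Fix two growth rates $0\le\mu^-<\mu^+$ and a proportion $\rho\in(0,1)$, and set
\[
\bar\mu:=\rho\mu^++(1-\rho)\mu^-,\qquad \Gamma:=\mu^+-\mu^-,\qquad Q_r:=(-r,r)^2 .
\]
We maximize $\delta^*$ over
\[
\mathcal M:=\Big\{\mu:\ \mu^-\le\mu\le\mu^+,\quad \liminf_{r\to\infty}\frac1{|Q_r|}\int_{Q_r}\mu\le\bar\mu\Big\}.
\]
This class contains every two-valued landscape, periodic or not, whose favorable region $\{\mu=\mu^+\}$ has density $\rho$.

\subsection{The effect of the spatial scale}

Suppose that $\mu$ has a rectangular period cell. Let $\lambda_1$ be the periodic principal eigenvalue of $-D\Delta-\mu$, and let $\underline\phi$ be the minimum of the principal eigenfunction, normalized to have maximum $1$. If $\lambda_1<0$, then \cite[Theorem~2.5]{rc} gives
\begin{equation}\label{rcb}
\frac{\lambda_1^2\,\underline\phi}{\nu(1+\underline\phi)^2}\le\delta^*[\mu]\le\frac{\lambda_1^2}{4\nu}.
\end{equation}
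The next elementary result holds at every contrast. It shows that the best scale for a given pattern is neither very small nor very large.

\begin{proposition}\label{scale}
{\rm(i)} Let $\mu$ be nonconstant, with a rectangular period cell and mean $\bar\mu$. Then $\delta^*[\mu(\cdot/L)]=\bar\mu^2/(4\nu)+c_\mu L^2+O(L^4)$ as $L\to0$, with $c_\mu>0$.

{\rm(ii)} There is an absolute constant $C$ such that, if $\mu\le\mu^-$ on a disc of radius $r$, then $\delta^*[\mu]\le(\mu^-+CD/r^2)^2/(4\nu)$.
\end{proposition}

\subsection{Optimal landscapes}

The \emph{corridor landscape} of period $L$ equals $\mu^+$ where $x_1\in(0,\rho L)+L\mathbb Z$, and $\mu^-$ elsewhere. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $\kappa_0>0$ such that, if $|\rho-\frac12|\le\kappa_0$ and $\Gamma\le\kappa_0\bar\mu$, there exist $\delta_{\rm opt},L_{\rm opt}>0$ with the following properties.

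{\rm(i)} $\delta^*[\mu]\le\delta_{\rm opt}$ for every $\mu\in\mathcal M$.

{\rm(ii)} A periodic $\mu\in\mathcal M$ satisfies $\delta^*[\mu]=\delta_{\rm opt}$ if and only if, up to a rigid motion and a null set, it is the corridor landscape of period $L_{\rm opt}$.

{\rm(iii)} With $q:=\rho(1-\rho)$,
\[
\delta_{\rm opt}=\frac1{4\nu}\Big[\bar\mu^2+\frac{5q^2}{1+2q}\Gamma^2+O\Big(\frac{\Gamma^3}{\bar\mu}\Big)\Big],\qquad
L_{\rm opt}=\sqrt{\frac{60D}{(1+2q)\bar\mu}}\,\Big[1+O\Big(\frac\Gamma{\bar\mu}\Big)\Big].
\]
\end{theorem}

Parts (i) and (ii) are exact statements at a fixed positive contrast, and $\kappa_0$ does not depend on the period cell of the competitor.

\begin{remark}
The threshold in \cite{rc} is defined through ``significant'' steady states, which must exceed a prescribed level smaller than $\mu^+/(4\nu)$. It is therefore at most $\delta^*[\mu]$. For the optimal corridors, our steady state at the quota $\delta_{\rm opt}$ is close to $\bar\mu/(2\nu)$, hence significant. Thus Theorem~\ref{main} also holds for that threshold. By even reflection, (i) holds in any rectangle with Neumann conditions, and the bound is attained when one side is a multiple of $L_{\rm opt}/2$.
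\end{remark}

\subsection{A reduced variational problem}

We shall fix the quota and minimize the amount of habitat needed to sustain it. For $\delta>0$, set
\begin{equation}\label{resc}
a:=2\sqrt{\nu\delta},\qquad \ell:=\sqrt{5D/(2a)},\qquad U(x):=\sqrt{\nu/\delta}\;p(\ell x).
\end{equation}
Then \eqref{sta} reads
\begin{equation}\label{eqU}
\Delta U=\tfrac54(U-1)^2+fU,\qquad f(x):=\tfrac52\big(1-\mu(\ell x)/a\big).
\end{equation}
The substitution $U=\exp(\epsilon\varphi)$ leads to the following problem. For $\lambda=(\epsilon,\eta)\in\R^2$ and a constant $c_*$, define
\[
\LL(y,z):=c_*+15\,\frac{\cosh(\epsilon y)-1}{\epsilon^2}-6z,
\]
where the middle term is $\frac{15}2y^2$ if $\epsilon=0$. A periodic function $\varphi\in W^{2,4}_{loc}(\R^2)$ is \emph{admissible} if
\begin{equation}\label{adm}
\Delta\varphi=m+\eta+\frac\epsilon6\,\LL(\varphi,|\nabla\varphi|^2)\quad\text{for some measurable $m$ with }|m|\le1 .
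\end{equation}

\begin{theorem}\label{red}
For $|\lambda|$ small, there are numbers $c_*=c_*(\lambda)$ and $T_\lambda$, smooth in $\lambda$, and a $T_\lambda$-periodic function $S_\lambda$ on $\R$, with the following properties. Call \emph{$\lambda$-stripe} any function obtained from $S_\lambda(x_1)$ by a rigid motion of the plane.

{\rm(i)} $S_\lambda(x_1)$ is admissible, with $m=-1$ on one interval of length $\frac{1+\eta}2T_\lambda$ per period, and $m=1$ elsewhere.

{\rm(ii)} Every admissible $\varphi$ satisfies $\av{\LL(\varphi,|\nabla\varphi|^2)}\ge0$, with equality if and only if $\varphi$ is a $\lambda$-stripe.

For $\lambda=0$, we have $c_*=1$, $T_0=4$, $S_0(x)=\frac12(1-x^2)$ on $[-1,1]$, and $S_0(x+2)=-S_0(x)$.
\end{theorem}

The case $\lambda=0$ is a sharp interpolation inequality. For functions of one variable, it is contained in \cite{bkp}.

\begin{corollary}\label{LK}
Every periodic function $\varphi$ on $\R^2$ with bounded Laplacian satisfies
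\[
\av{|\nabla\varphi|^2}\le\sqrt{5/6}\;\|\Delta\varphi\|_\infty\,\av{\varphi^2}^{1/2}.
\]
For nonconstant $\varphi$, equality holds exactly for the multiples of dilated $0$-stripes.
\end{corollary}

\subsection{Proofs of the results of section 2}\label{proofs}

\begin{proof}[Proof of Proposition~\ref{scale}]
(i) Let $w$ be a periodic solution of $-\Delta w=\mu-\bar\mu$. After rescaling, the operator is $DL^{-2}(-\Delta-L^2\mu/D)$ on a fixed cell. Perturbation of the simple eigenvalue $0$ of $-\Delta$ gives $-\lambda_1=\bar\mu+L^2\av{|\nabla w|^2}/D+O(L^4)$ and $\underline\phi=1-O(L^2)$. The two bounds in \eqref{rcb} thus differ by $O(L^4)$, and (i) follows.

(ii) Center the disc at $0$, and let $\psi=\zeta(x/r)^4$, with $\zeta$ a fixed smooth bump function in the unit disc. Testing \eqref{sta} with $\psi$ gives
\[
\delta\int\psi\le\int\big[p(D\Delta\psi+\mu^-\psi)-\nu p^2\psi\big]\le\frac1{4\nu}\int_{\{\psi>0\}}\Big(\mu^-+D\frac{|\Delta\psi|}\psi\Big)^2\psi .
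\]
Since $\int|\Delta\psi|^2/\psi\le C^2r^{-4}\int\psi$, Minkowski's inequality gives (ii).
\end{proof}

We turn to Theorem~\ref{red}. We first construct $S_\lambda$. We then find, for $\lambda=0$, a vector field whose divergence makes $\LL$ pointwise nonnegative. Lastly, we absorb the errors due to $\lambda\ne0$, separately where $\varphi$ is far from a stripe and where it is close to one.

From now on, $c$ and $C$ are positive absolute constants. The symbol $o(1)$ refers to $\lambda\to0$, uniformly in $\varphi$ and in its lattice. We write $B_r(x)$ for the disc of center $x$ and radius $r$.

\subsubsection{Preliminaries}

\begin{lemma}\label{liou}
Positive periodic solutions of $\Delta U=\frac54(U-1)^2+fU$ satisfy $\|U-1\|_{C^1}\to0$ as $\|f\|_\infty\to0$, uniformly in the lattice.
\end{lemma}

\begin{proof}
If $|f|\le\frac12$, the right-hand side is positive where $U\ge2$, so $U\le2$ by the maximum principle. Take solutions $U_n$ with $\|f_n\|_\infty\to0$, translated arbitrarily. A subsequence converges in $C^1_{loc}$ to a bounded solution of $\Delta U=\frac54(U-1)^2$. A bounded subharmonic function in the plane is constant, so the limit is $1$.
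\end{proof}

We describe $S_\lambda$ by its orbit $S_\lambda'^2=Z(S_\lambda)$. In the next lemma, $y_*$ is the level at which $m$ switches, and $A_0,A_1$ play the role of adjoint states.

\begin{lemma}\label{prof}
For $|\lambda|$ small, there are numbers $(c_*,y_*,z_*)$, smooth in $\lambda$ and equal to $(1,0,1)$ at $\lambda=0$, and continuous functions $Z,A_0,A_1$ on $[-1,1]$, such that
\[
Z(y_*)=z_*,\qquad (A_0+2ZA_1)(y_*)=0,
\]
and, for $j=\operatorname{sgn}(y-y_*)=\pm1$,
\begin{align}
\tfrac12Z'&=-j+\eta+\tfrac\epsilon6\LL(y,Z),\label{ode1}\\
ZA_0'+\tfrac12Z'A_0&=-\LL(y,Z),\label{ode2}\\
ZA_1'+(\tfrac12Z'-2\epsilon Z)A_1&=6-A_0'+\epsilon A_0 .\label{ode3}
\end{align}
On each side of $y_*$, these functions are restrictions of smooth functions of $(y,\lambda)$. For $\lambda=0$ and $t=2|y|$, they are $Z=1-t$, $A_0=j(\frac52t+\frac38t^2)$, and $A_1=y$.
\end{lemma}

\begin{proof}
First treat $(c_*,y_*,z_*)$ as free parameters near $(1,0,1)$. For each $j$, solve the linear equation \eqref{ode1} on $[-1,1]$ with $Z_j(y_*)=z_*$. The solution is close to $1-2jy$, so it is monotone and has one zero $y_j$, close to $j/2$. Use $Z=Z_j$ as the variable. For smooth $g$, the equation $Zh_Z+\frac12h=g$ has the unique smooth solution $h(Z)=\int_0^1r^{-1/2}g(rZ)\,dr$. Equation \eqref{ode2} has this form, and so does \eqref{ode3} for the unknown $\exp(-2\epsilon y)A_1$. We get solutions $A_{0,j},A_{1,j}$, smooth in $y$ and in all parameters.

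For $\lambda=0$, we have $|y_j|=jy_*+z_*/2$ and
\[
jA_{0,j}=c_*+\tfrac{15}2y_j^2-(\tfrac52|y_j|+2)Z+\tfrac38Z^2,\qquad jA_{1,j}=5|y_j|-2-\tfrac12Z .
\]
At $y=y_*$, this gives
\[
A_{0,j}=j\big[c_*-1+\tfrac{15}2y_*^2+(z_*-1)^2\big]+5y_*z_*,\qquad A_{1,j}=2j(z_*-1)+5y_* .
\]
The three conditions $A_{0,1}=A_{0,-1}$, $A_{1,1}=A_{1,-1}$, and $A_{0,1}+2z_*A_{1,1}=0$ at $y_*$ therefore hold at $(1,0,1)$, with an invertible Jacobian. The implicit function theorem concludes the proof.
\end{proof}

This fixes $c_*(\lambda)$. Let $S_\lambda$ be the periodic solution of $S''=\frac12Z'(S)$, $S'^2=Z(S)$, with $S(0)=y_1$. It oscillates between $y_{-1}$ and $y_1$. Its period $T_\lambda=2\int_{y_{-1}}^{y_1}Z^{-1/2}$ is smooth in $\lambda$, as one sees by using $Z$ as the variable on each side of $y_*$. By \eqref{ode1}, $S_\lambda$ is admissible with $m=-\operatorname{sgn}(S_\lambda-y_*)$. By \eqref{ode2}, $(A_0(S_\lambda)S_\lambda')'=-\LL$, so $\av\LL=0$ for $\lambda$-stripes. Averaging \eqref{adm} then gives $\av m=-\eta$. This proves Theorem~\ref{red}(i).

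\begin{lemma}\label{rig}
Let $\varphi\in W^{2,4}_{loc}(\R^2)$ satisfy $|\varphi|\le1$, $|\nabla\varphi|^2=Z(\varphi)$, and $\Delta\varphi=\frac12Z'(\varphi)$ a.e. in $\{\varphi\ne y_*\}$. Then $\varphi$ is a $\lambda$-stripe.
\end{lemma}

\begin{proof}
The set $\{\varphi=y_*\}$ is null, because $\nabla\varphi\neq0$ on it. The complement of $O:=\{y_{-1}<\varphi<y_1\}$ is also null, because $\nabla\varphi=0$ and $Z'(\varphi)\ne0$ there.

In $O$, let $\nn=\nabla\varphi/|\nabla\varphi|$, and let $H$ be the Hessian of $\varphi$. Differentiating $|\nabla\varphi|^2=Z(\varphi)$ gives $H\nn=(\operatorname{tr}H)\nn$. In dimension two this forces $H\nn^\perp=0$, so $\nn$ is locally constant. The continuous function $\psi=\int_{y_{-1}}^\varphi Z^{-1/2}$ has gradient $\nn$ in $O$, hence is affine on each component. Such a component is open and closed in the strip where this affine function lies in $(0,T_\lambda/2)$, so it equals that strip. These disjoint strips are parallel, have equal widths, and cover almost all of the plane. They are thus contiguous, and the continuity of $\psi$ makes $\nn$ alternate from one to the next.
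\end{proof}

Let $\varphi$ be admissible, with Hessian $H$. We write $\LL$ for $\LL(\varphi,z)$, where
\[
z:=|\nabla\varphi|^2,\qquad \tau:=\nn^\perp\!\cdot H\nn^\perp,\qquad \omega:=\nn^\perp\!\cdot H\nn,\qquad V:=H\nabla\varphi-\Delta\varphi\,\nabla\varphi .
\]
On $\{z=0\}$, where $H=0$ a.e., we set $\tau=\omega=0$. The function $U=\exp(\epsilon\varphi)$ solves the equation of Lemma~\ref{liou} with $f=\epsilon(m+\eta+\epsilon c_*/6)$. Hence $\|\epsilon\varphi\|_{C^1}=o(1)$. With $\LL_0:=1+\frac{15}2\varphi^2-6z$, it follows that
\begin{equation}\label{small}
|\LL-\LL_0|\le o(1)(1+\varphi^2),\qquad |\Delta\varphi-m|\le o(1)(1+|\varphi|+|\nabla\varphi|).
\end{equation}

For functions $A$ and $b$ of $(\varphi,z)$, we have
\begin{align}
\dv(A\nabla\varphi)&=zA_\varphi+(A+2zA_z)\Delta\varphi-2zA_z\tau,\label{id1}\\
\dv\Big(\frac b{2z}V\Big)&=-\tfrac12b_\varphi\tau+b_z(\tau^2+\omega^2-\tau\Delta\varphi).\label{id2}
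\end{align}
These follow from $\nabla\varphi\cdot\nabla z=2z(\Delta\varphi-\tau)$, $V\cdot\nabla\varphi=-z\tau$, $V\cdot\nabla z=-2z\det H$, and
\[
\dv V=-2\det H=2(\tau^2+\omega^2-\tau\Delta\varphi).
\]
The last relation holds in distributions, by approximation in $W^{2,4}_{loc}$. So \eqref{id1} and \eqref{id2} hold in distributions when $A$ and $b/z$ are locally Lipschitz and piecewise $C^1$, as they will always be.

\subsubsection{The calibration}

For $t,z\ge0$, set
\[
E:=t+z,\qquad e:=E-1,\qquad \xi(e):=\frac{e^2}{1+e^2}.
\]
To two functions $R(t,z)$ and $b(t,z)$, we associate
\begin{gather*}
A:=2t+\tfrac78t^2+\tfrac12tz+R,\qquad \sigma:=A+2zA_z,\qquad \beta:=b_z,\\
P:=e^2-R-2z(R_z-R_t),\qquad \Lambda:=b_z-b_t-2zA_z,
\end{gather*}
and, for $\theta\in[0,2]$ and $\tau,\omega\in\R$,
\begin{align*}
F(t,z,\theta,\tau,\omega)&:=P+\sigma\theta+\Lambda\tau+\beta(\tau^2+\omega^2-\theta\tau),\\
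\EE(t,z,\theta,\tau,\omega)&:=\xi(e)(1+t^2+z)+t\theta+\beta(\tau^2+\omega^2).
\end{align*}
Their meaning is as follows. Given an admissible $\varphi$, put $j=\operatorname{sgn}\varphi$ (with $j=1$ where $\varphi=0$), $t=2|\varphi|$, $\theta=1+jm$, and
\[
X:=jA(t,z)\nabla\varphi+\frac{b(t,z)}{2z}V .
\]
Note that $1+\frac{15}8t^2-6z+2zA_t-\sigma=P$. If $R(0,z)=0$, then $jA$ is continuous, and \eqref{id1}--\eqref{id2} give
\begin{equation}\label{cal}
\LL_0+\dv X=F(t,z,\theta,j\tau,\omega)+(\Delta\varphi-m)(j\sigma-\beta\tau).
\end{equation}
The last term vanishes for $\lambda=0$. On a $0$-stripe, $e=\theta=\tau=\omega=0$. The next lemma is the core of the paper.

\begin{lemma}\label{key}
There exist $R$ and $b$, with $R$ and $b/z$ of class $C^1$ and $R(0,z)=0$, such that

{\rm(i)} $F\ge c_0\EE$ for some $c_0>0$;

{\rm(ii)} $|\sigma|\le Ct$ and $c\,t^2z(1+t)^{-2}(1+E)^{-3}\le\beta\le C$;

{\rm(iii)} for $t,z\le2$,
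\[
|R|+|R_z-R_t|\le Ce^2,\qquad |R_z|\le Ct|e|,\qquad |b_z-b_t-tz|\le C\sqrt\beta\,|e| .
\]
\end{lemma}

\begin{proof}
We first construct $R$ and $b$ such that $P,\beta\ge0$ and
\begin{equation}\label{two}
\Lambda^2\le\tfrac56\cdot4\beta P,\qquad 2\sigma+\Lambda-\beta\ge3t .
\end{equation}

\emph{Step 1: the region $E\le1$.} Let $s=1-t-z$, $R=-\frac12ts^2$, and
\[
b=(1+2s+7s^2)\big(\tfrac12tz^2+\tfrac16z^3\big)+s\big(t^2z^2+\tfrac23tz^3+\tfrac16z^4\big)+\tfrac53s^3z^2 .
\]
Differentiating, and using $s+t+z=1$, we find
\begin{align*}
P&=s^2(s+\tfrac32t),&\Lambda&=sz\big(\tfrac{10}3s^2+7st+2t^2\big),\\
\sigma&=t\big(2+\tfrac78t+\tfrac32z+2sz-\tfrac12s^2\big),&\beta&=z\big[\tfrac{10}3s^3+10s^2t+\tfrac12t^2(1+t+11s)\big].
\end{align*}
Since $1\ge s+t$ and $z\le1$,
\begin{align*}
4\beta P&\ge s^2z\big(\tfrac{40}3s^4+60s^3t+84s^2t^2+40st^3+6t^4\big),\\
\Lambda^2&\le s^2z\big(\tfrac{100}9s^4+\tfrac{140}3s^3t+\tfrac{187}3s^2t^2+28st^3+4t^4\big).
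\end{align*}
Comparing coefficients gives the first inequality in \eqref{two}. The second follows from $2\sigma\ge3t+3tz$ and
\[
\beta-\Lambda=tz\big[3s^2+\tfrac12t(1+t+7s)\big]\le tz\big[3s(s+t)+\tfrac32t\big]\le3tz .
\]

\emph{Step 2: the region $E\ge1$.} Let
\[
R=-\frac{te^2}{2E}-\frac38(t-6)_+^2,\qquad b=\frac{(1-v)^2(1+2v)}6,\qquad v=\frac{t\sqrt E}{z+t\sqrt E}.
\]
Put $w=t/E$ and $d=1+(\sqrt E-1)w$. We have $v(1-v)=\sqrt E\,w(1-w)/d^2$ and $\nabla b=-v^2(1-v)^2\nabla\log(t\sqrt E/z)$. Hence
\begin{gather*}
A=3t+\frac38\big(t^2-(t-6)_+^2\big)-\frac w2,\qquad 2zA_z=w(1-w),\\
\beta=\frac{w^2(1-w^2)}{2d^4},\qquad \Lambda=-w(1-w)(1-d^{-4}),\\
P=\tfrac32we^2-\tfrac32z(t-6)_++\tfrac38(t-6)_+^2 .
\end{gather*}
Thus $\sigma\ge\frac52t$ and $\beta-\Lambda\le\frac32w\le\frac32t$, which gives the second inequality in \eqref{two}. For the first, note that
\[
\Lambda^2=4\beta J,\qquad J:=\frac{1-w}{2(1+w)}(d^2-d^{-2})^2,
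\]
and that $1\le d^2\le1+ew\le1+t$ by convexity. If $t\le6$, we use $d^2-d^{-2}\le2ew$ and get $J\le2e^2w^2(1-w)\le P/3$. If $t\ge6$, then $e^2/E\ge E-2$ gives
\begin{equation}\label{Plarge}
P\ge\tfrac32t(t-2)+9z,
\end{equation}
and $J\le\frac12(1+t)^2\le\frac54t(t-2)\le\frac56P$.

On $E=1$, both definitions give $R=0$, $\nabla R=0$, $b=\frac16z^2(1+2t)$, and $b_z=\frac12zt^2(1+t)$. So $R$ and $b/z$ are $C^1$. Properties (ii) and (iii) can be read from the formulas. For the last bound in (iii), use $b_z-b_t-tz=\Lambda+2zR_z$, \eqref{two}, and (ii).

\emph{Step 3: coercivity.} Where $\beta>0$, set $\tilde\tau=\tau+\Lambda/(2\beta)-\theta/2$. By \eqref{two} and $\theta\le2$,
\[
F=\beta(\tilde\tau^2+\omega^2)+P-\frac{\Lambda^2}{4\beta}+\theta\Big(\sigma+\frac\Lambda2-\frac{\beta\theta}4\Big)\ge\beta(\tilde\tau^2+\omega^2)+\frac P6+\frac32t\theta .
\]
Moreover, $\Lambda^2/\beta\le4P$ and $\beta\le C(t+P)$. Therefore
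\begin{equation}\label{coer}
F\ge c\big(P+t\theta+\beta(\tau^2+\omega^2)\big),
\end{equation}
and this extends to $\beta=0$ by continuity. Also, $P\ge ct\xi$.

It remains to remove the degeneracy of $P$ at $t=0$. Replace $R$ by $R+\kappa t\xi(e)/(1+t)$, with $\kappa>0$. This preserves (ii) and (iii), and adds $\kappa F_1$ to $F$, where
\[
F_1=\frac{2z\xi}{(1+t)^2}+\frac t{1+t}\big[-\xi+(\xi+2z\xi')\theta-2z\xi'\tau\big].
\]
Since $|\xi'|\le C\sqrt\xi\,(1+E)^{-3}$, property (ii) bounds the term containing $\tau$ by $C\sqrt\beta\,|\tau|\sqrt{z\xi}/(1+t)$. Hence $F_1\ge z\xi/(1+t)^2-CF$, by \eqref{coer}. Finally,
\[
P+\frac{z\xi}{(1+t)^2}\ge c\,\xi\,(1+t^2+z).
\]
This follows from $s+t+z=1$ if $E\le1$, from $P\ge ct\xi$ if $E\ge1$ and $t\le6$, and from \eqref{Plarge} otherwise. A small $\kappa$ therefore gives (i).
\end{proof}

\subsubsection{The region far from stripes}

Let $\varphi$ be admissible, and write $\EE$ for $\EE(t,z,\theta,\tau,\omega)$. For a small absolute constant $\gamma\le1/100$, define the open periodic set
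\[
G:=\{x:\ \|\varphi-\Sigma\|_{C^1(\overline B_1(x))}<\gamma\text{ for some $0$-stripe }\Sigma\}.
\]
Within distance $1$ of $G$, we have $|\varphi|\le\frac12+\gamma$ and $|z+2|\varphi|-1|\le5\gamma$. By \eqref{adm}, $\varphi$ is uniformly bounded in $C^{1,1/2}(B_{1/2}(x))$ for $x\in G$.

We fix $\gamma$ as follows. Let $W=(\partial_1\varphi+i\partial_2\varphi)^2$, and let $N$ be the convolution of $W$ with a fixed nonnegative mollifier supported in $B_1(0)$. For a $0$-stripe, $W$ is a fixed unit complex number times $S_0'^2$, and $|N|\ge c$. We can thus choose $\gamma$ so that
\begin{equation}\label{dir}
|N|\ge c\ \text{ and }\ |\nabla N|\le C\ \text{ in }G,\qquad \operatorname{Re}(W\overline N)>0\ \text{ in }G\cap\{|\varphi|<\tfrac25\}.
\end{equation}

\begin{lemma}\label{gap}
There is $r_0\ge1$ such that, for $|\lambda|$ small, $\int_{B_{r_0}(x)}\EE\ge1/r_0$ for all $x\notin G$.
\end{lemma}

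\begin{proof}
Otherwise there are $\lambda_n\to0$ and admissible $\varphi_n$ with $0\notin G_n$ and $\int_{B_n(0)}\EE_n\to0$. We have $1+\varphi^2+z\le C(1+\EE)$, so $\varphi_n$ is bounded in $H^1_{loc}$. By \eqref{small} and interior estimates, it is bounded in $H^2_{loc}$, and then in $W^{2,4}_{loc}$. A subsequence converges in $C^1_{loc}$ to some $\varphi$. The first term of $\EE$ forces $|\nabla\varphi|^2=1-2|\varphi|$, and the second forces $\Delta\varphi=-\operatorname{sgn}\varphi$ where $\varphi\neq0$. By Lemma~\ref{rig}, $\varphi$ is a $0$-stripe, which contradicts $0\notin G_n$.
\end{proof}

Set
\[
\BB_r:=\{\dist(\cdot,G^c)<r\},\qquad \chi:=\min\{1,(\dist(\cdot,G^c)-r_0)_+\},\qquad I:=\av{(1-\chi)\EE},
\]
with $\BB_r=\emptyset$ and $\chi=1$ if $G=\R^2$. Both $1-\chi$ and $\nabla\chi$ vanish a.e. outside $\BB_{r_0+1}$. We claim that, for each $r>0$,
\begin{equation}\label{bad}
\av{1_{\BB_r}(1+\varphi^2+z+|H|^2)}\le C_rI .
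\end{equation}
Indeed, if $x\in\BB_r$, then $B_{r+r_0}(x)$ contains a disc of radius $r_0$ centered in $G^c$, on which $\chi=0$. So $\int_{B_{r+r_0}(x)}(1-\chi)\EE\ge1/r_0$. Averaging in $x$ and using Fubini's theorem, we get $\av{1_{\BB_r}}\le C_rI$. Next, $1+\varphi^2+z\le C(1+(1-\chi)\EE)$ everywhere, because the left-hand side is bounded in $G$. By \eqref{small} and the interior $H^2$ estimate,
\[
\int_{B_1(x)}(1+\varphi^2+z+|H|^2)\le C+C\int_{B_2(x)}(1-\chi)\EE .
\]
Multiplying by $1_{\BB_{r+1}}(x)$ and averaging proves \eqref{bad}.

Combining \eqref{small}, \eqref{cal}, Lemma~\ref{key}, and \eqref{bad}, we obtain
\begin{equation}\label{far}
\av{(1-\chi)(\LL+\dv X)}\ge(c_0-o(1))\,I .
\end{equation}

\subsubsection{The region close to stripes}

In $G$, we adapt the calibration to the orbit of $S_\lambda$. The functions $Z,A_0,A_1$ are now evaluated at $\varphi$. Set
\[
\hat\jmath=\operatorname{sgn}(\varphi-y_*),\quad \hat t=1-\frac Z{z_*},\quad \hat z=\frac z{z_*},\quad \hat e=\hat t+\hat z-1=\frac{z-Z}{z_*},\quad \hat\theta=1+\hat\jmath m .
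\]
Then $\hat t$ is comparable to $|\varphi-y_*|$, and $\hat t,\hat z,\hat\theta\in[0,2]$. By \eqref{adm} and \eqref{ode1},
\begin{equation}\label{lap}
\Delta\varphi=\tfrac12Z'+\hat\jmath\hat\theta-\epsilon(z-Z).
\end{equation}
Let $\hat F$ and $\hat\EE$ be the values of $F$ and $\EE$ at $(\hat t,\hat z,\hat\theta,\hat\jmath\tau,\omega)$, and define
\[
\hat X:=\big[A_0+A_1(z-Z)+\hat\jmath R(\hat t,\hat z)\big]\nabla\varphi+\frac{b(\hat t,\hat z)}{2\hat z}V,\qquad \hat I:=\av{\chi\hat\EE}.
\]
For $\lambda=0$, $\hat X=X$. Since $\hat\jmath\hat t-2\varphi$ and $\hat z-z$ are $O(|\lambda|)$, Lemmas~\ref{prof} and~\ref{key} give
\begin{equation}\label{flux}
|\hat X-X|\le C|\lambda|(1+|H|)\quad\text{in }G .
\end{equation}

\begin{lemma}\label{pert}
In $G$,
\[
\LL+\dv\hat X=\hat F+zK(\varphi)\tau+O(|\lambda|)(\hat\EE+|\hat e|\hat\theta).
\]
Here $K$ is continuous, and it is smooth on each side of $y_*$, where it is $O(|\lambda|)$ together with each of its derivatives.
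\end{lemma}

\begin{proof}
Let $k=|Z'|/2=1+O(|\lambda|)$. We apply \eqref{id1}, \eqref{id2}, and \eqref{lap} to the three parts of $\hat X$. In the first, \eqref{ode2} and \eqref{ode3} cancel the terms of order $0$ and $1$ in $z-Z$ that contain neither $\hat\theta$ nor $\tau$. We get
\begin{align*}
\LL+\dv\big([A_0+A_1(z-Z)]\nabla\varphi\big)&=(A_1'-3\epsilon A_1)(z-Z)^2-2zA_1\tau\\
&\quad+[A_0+2ZA_1+3A_1(z-Z)]\hat\jmath\hat\theta,\\
\dv(\hat\jmath R\nabla\varphi)&=-k[R+2\hat z(R_z-R_t)]-2\hat zR_z\hat\jmath\tau\\
&\quad+(R+2\hat zR_z)\big(\hat\theta-\hat\jmath\epsilon(z-Z)\big),\\
\dv\Big(\frac b{2\hat z}V\Big)&=k(b_z-b_t)\hat\jmath\tau+\epsilon\beta(z-Z)\tau\\
&\quad+\beta(\tau^2+\omega^2-\hat\theta\hat\jmath\tau).
\end{align*}
By Lemma~\ref{prof}, $(A_1'-3\epsilon A_1)z_*^2=1+O(|\lambda|)$ and $3\hat\jmath z_*A_1=\frac32\hat t+O(|\lambda|)$. Since $A_0+2ZA_1$ vanishes at $y_*$, we also have
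\[
\hat\jmath(A_0+2ZA_1)=\tfrac72\hat t-\tfrac58\hat t^2+O(|\lambda|)\hat t .
\]
The first right-hand side is thus
\[
\hat e^2+(2\hat t+\tfrac78\hat t^2+\tfrac32\hat t\hat z)\hat\theta-2zA_1\tau+O(|\lambda|)(\hat e^2+\hat t\hat\theta+|\hat e|\hat\theta).
\]
By Lemma~\ref{key}(iii), the sum of the other two equals its value for $k=1$ and $\epsilon=0$, plus $(k-1)\hat t\hat z\hat\jmath\tau+O(|\lambda|)\hat\EE$. Adding up gives the result, with $K=\hat\jmath k\hat t/z_*-2A_1$. This function is continuous because $\hat t$ vanishes at $y_*$. Its two branches are smooth in $(y,\lambda)$ and vanish for $\lambda=0$.
\end{proof}

Neither $zK\tau$ nor $|\hat e|\hat\theta$ is pointwise controlled by $\hat\EE$. The first is linear in the curvature of the level lines. We show that it is a divergence up to higher-order terms, which expresses that the two sides of a bent corridor compensate each other.

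\begin{lemma}\label{curv}
There is a periodic vector field $Y$ on $G$ with $|Y|\le C|\lambda|(1+|H|)$ and
\[
zK(\varphi)\tau=\dv Y+O(|\lambda|)(\hat\EE+|\hat e|\hat\theta).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\zeta(y)$ be smooth, equal to $0$ for $|y|\le\frac14$ and to $1$ for $|y|\ge\frac13$. For $\pm y>0$, set
\[
M(y)=-2\zeta(y)Z(y)^{-2}\int_{y_{\pm1}}^yZK .
\]
Since $y_{\pm1}$ are simple zeros of $Z$, the function $M$ is smooth, and $\|M\|_{C^2}\le C|\lambda|$. On its support, $\hat t\ge c$ and $\beta\ge cz$. So \eqref{id2} with $b=z^2M(\varphi)$, together with \eqref{lap}, gives
\[
\dv(\tfrac12zMV)=-z(\tfrac12ZM'+Z'M)\tau+O(|\lambda|)\hat\EE .
\]
It remains to treat $zK_1\tau$, where $K_1=K+\frac12ZM'+Z'M$. This function has Lipschitz norm $O(|\lambda|)$ and vanishes for $|y|\ge\frac13$. In $G\cap\{|\varphi|\le\frac13\}$, both $z$ and $Z$ exceed $\frac14$.

\emph{Step 2.} Let $\tilde A=K_1\,(z-Z-Z\log(z/Z))$. Then $z\tilde A_z=K_1(z-Z)$, while $\tilde A$ and $\tilde A_\varphi+Z'\tilde A_z$ are $O(|\lambda|\hat e^2)$. By \eqref{id1} and \eqref{lap},
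\[
\dv(\tilde A\nabla\varphi)=-2(z-Z)K_1\tau+O(|\lambda|)(\hat e^2+|\hat e|\hat\theta).
\]
We are left with $ZK_1\tau=\Phi'(\varphi)\tau$, where $\Phi(y)=\int_0^yZK_1$.

\emph{Step 3.} Where $z>0$, let $\alpha$ be a local determination of the angle of $\nabla\varphi$. Then $\tau\,dx_1\wedge dx_2=d\varphi\wedge d\alpha$. By \eqref{dir}, $\mathfrak a=\frac12\operatorname{Im}(dN/N)$ is a bounded closed form on all of $G$. On $G\cap\{|\varphi|<\frac25\}$, the function $\psi=\frac12\arg(W\overline N)\in(-\frac\pi4,\frac\pi4)$ is well defined, and $d\alpha=\mathfrak a+d\psi$. Extend $\psi\,d(\Phi(\varphi))$ by zero to the rest of $G$. Then, in $G$,
\[
\Phi'(\varphi)\tau\,dx_1\wedge dx_2=d\big[\Phi(\varphi)\,\mathfrak a-\psi\,d(\Phi(\varphi))\big].
\]
The form in brackets is periodic and bounded by $C|\lambda|$, which completes the proof.
\end{proof}

The second term matters only near the level $y_*$. We bound it by a potential estimate that requires no regularity of $m$.

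\begin{lemma}\label{cross}
$\av{\chi|\hat e|\hat\theta}\le C(I+\hat I)$.
\end{lemma}

\begin{proof}
It suffices to find an absolute $r_1\le\frac18$ such that, for $x_0\in G$, $B'=B_{r_1}(x_0)$, and $B=B_{2r_1}(x_0)$,
\begin{equation}\label{loc}
\int_{B'}|\hat e|\hat\theta\le C\int_B(\hat e^2+\hat t\hat\theta).
\end{equation}
Indeed, averaging over the centers with $\dist(x_0,G^c)\ge\frac12$ then gives $\av{\chi|\hat e|\hat\theta}\le C\av{1_G(\hat e^2+\hat t\hat\theta)}$. This is at most $C\hat I+C\av{1_{\BB_{r_0+1}}}$, and \eqref{bad} applies.

If $|\varphi-y_*|\ge r_1$ on $B'$, then \eqref{loc} is clear. Otherwise, for $r_1$ small and after a rotation, the functions $z$, $Z$, and $\partial_1\varphi$ exceed $\frac12$ in $B$. Set $l=\frac12\log(z/Z)$, so that $|l|$ is comparable to $|\hat e|$. We have $\frac12\nabla\log z=(\Delta\varphi\nabla\varphi+V)/z$, and $\dv(V/z)=0$ by \eqref{id2}. Hence
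\[
\Delta l=\dv(h\nabla\varphi)\ \text{ in }B,\qquad h:=\frac{\Delta\varphi}z-\frac{Z'}{2Z},
\]
and $|h|\le C(\hat\theta+|\hat e|)$ by \eqref{lap}. The function
\[
l(x)-\frac1{2\pi}\int_B\frac{(x-x')\cdot\nabla\varphi(x')}{|x-x'|^2}\,h(x')\,dx'
\]
is harmonic in $B$. Its $L^1(B)$ norm, and therefore its supremum on $B'$, is at most $C\int_B(\hat\theta+|\hat e|)$. As $\varphi$ is bounded in $C^{1,1/2}$, we deduce that for $x\in B'$,
\begin{equation}\label{pot}
|\hat e(x)|\le C\int_B\mathcal K(x,x')\hat\theta(x')\,dx'+C\int_B\frac{|\hat e(x')|}{|x-x'|}\,dx',
\end{equation}
with the symmetric kernel
\[
\mathcal K(x,x'):=\frac{|\varphi(x)-\varphi(x')|}{|x-x'|^2}+\frac1{|x-x'|^{1/2}}.
\]

Use $(\varphi(x'),x'_2)$ as coordinates in $B$. For fixed $\varphi(x')$, the integral of $\mathcal K$ in $x_2'$ is bounded, since its first term is dominated by a Poisson kernel. Thus the integral of $\mathcal K(x,\cdot)$ over $\{x'\in B:\hat t(x')\le\hat t(x)\}$ is at most $C\hat t(x)$. By symmetry, and because $\hat\theta\le2$,
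\begin{equation}\label{KK}
\int_B\int_B\mathcal K(x,x')\hat\theta(x)\hat\theta(x')\,dx\,dx'\le C\int_B\hat t\hat\theta .
\end{equation}
Moreover, $\int_B|x-x''|^{-1}|x'-x''|^{-1}dx''\le C\mathcal K(x,x')$. So \eqref{KK} also bounds the squared $L^2(B)$ norm of $|x|^{-1}*(1_B\hat\theta)$ by $C\int_B\hat t\hat\theta$. We multiply \eqref{pot} by $\hat\theta(x)$, integrate over $B'$, and apply the Cauchy--Schwarz inequality to the last term. This gives \eqref{loc}.
\end{proof}

\subsubsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{red}, part {\rm(ii)}]
The divergence of the periodic field $(1-\chi)X+\chi(\hat X-Y)$ has mean zero. Therefore
\[
\av\LL=\av{(1-\chi)(\LL+\dv X)}+\av{\chi(\LL+\dv\hat X-\dv Y)}+\av{\nabla\chi\cdot(\hat X-X-Y)}.
\]
The first term is estimated in \eqref{far}. By Lemmas~\ref{key}(i), \ref{pert}, \ref{curv}, and~\ref{cross}, the second is at least $c_0\hat I-C|\lambda|(I+\hat I)$. By \eqref{flux}, Lemma~\ref{curv}, and \eqref{bad}, the third is at least $-C|\lambda|I$. For $|\lambda|$ small, we conclude that
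\[
\av\LL\ge\tfrac12c_0(I+\hat I)\ge0 .
\]
If $\av\LL=0$, then $I=0$, so $G=\R^2$ by \eqref{bad}. Then $\hat I=0$ gives $z=Z(\varphi)$, and $\hat\theta=0$ a.e. where $\varphi\ne y_*$. By \eqref{lap} and Lemma~\ref{rig}, $\varphi$ is a $\lambda$-stripe. The converse was shown after Lemma~\ref{prof}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{LK}]
We may assume that $\|\Delta\varphi\|_\infty=1$. For each $r>0$, the function $r^2\varphi(\cdot/r)$ is admissible for $\lambda=0$. Hence $6\av{|\nabla\varphi|^2}\le r^{-2}+\frac{15}2r^2\av{\varphi^2}$. Minimizing over $r$ gives the inequality and its equality cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $\eta=2\rho-1$, and define a small $\epsilon>0$ and a number $a$ by
\begin{equation}\label{par}
\bar\mu=a\big(1-\tfrac1{15}\epsilon^2c_*(\epsilon,\eta)\big),\qquad \Gamma=\tfrac45a\epsilon .
\end{equation}
This is possible by the inverse function theorem, and $\epsilon=\frac54\Gamma/\bar\mu+O((\Gamma/\bar\mu)^3)$. Let $\delta_{\rm opt}=a^2/(4\nu)$ and $L_{\rm opt}=\ell T_\lambda$, with $\ell$ as in \eqref{resc}.

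The constraint $\mu^-\le\mu\le\mu^+$ means that $\mu(\ell x)=\bar\mu-\frac\Gamma2(m(x)+\eta)$ with $|m|\le1$. By \eqref{par}, we then have $f=\epsilon(m+\eta+\epsilon c_*/6)$ in \eqref{eqU}. Hence $p$ is a positive periodic solution of \eqref{sta} with $\delta=\delta_{\rm opt}$ if and only if $\varphi=\epsilon^{-1}\log U$ is a periodic solution of \eqref{adm}. In that case, averaging \eqref{adm} gives
\[
\av\mu-\bar\mu=\tfrac1{12}\Gamma\epsilon\,\av\LL .
\]
Theorem~\ref{red} now shows that the corridors of period $L_{\rm opt}$ sustain $\delta_{\rm opt}$, and it yields the following statement.

\smallskip
$(*)$ \emph{If a periodic landscape with values in $[\mu^-,\mu^+]$ sustains $\delta_{\rm opt}$, then its mean is at least $\bar\mu$, with equality only for these corridors.}
\smallskip

\emph{Part} (i). Suppose that $\mu\in\mathcal M$ sustains a quota larger than $\delta_{\rm opt}$, with steady state $p$. By \eqref{par}, $a<\mu^+$. For small $s>0$, the function $p$ is then a subsolution for the landscape $\mu_s=\mu-s(\mu-\mu^-)$ and for some quota $\delta'$ with $\delta_{\rm opt}<\delta'<(\mu^+)^2/(4\nu)$.

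On $Q_{r+\sqrt r}$, let $\tilde\mu$ equal $\mu_s$ in $Q_r$ and $\mu^+$ elsewhere, and let
\[
\tilde p=\zeta p+(1-\zeta)\frac{\mu^+}{2\nu}.
\]
Here $0\le\zeta\le1$ equals $1$ on $Q_r$, has compact support in $Q_{r+\sqrt r}$, and satisfies $|\nabla\zeta|+|\Delta\zeta|\le Cr^{-1/2}$. Extend $\tilde\mu$ and $\tilde p$ periodically. The reaction term is concave in $p$, and $p$ and $\nabla p$ are bounded. So $\tilde p$ is a positive subsolution for $\tilde\mu$ and a quota $\delta'-O(r^{-1/2})$. For large $r$, the landscape $\tilde\mu$ thus sustains $\delta_{\rm opt}$. But $\liminf_{r\to\infty}\av{\tilde\mu}\le\bar\mu-s\rho\Gamma$, which contradicts $(*)$.

\emph{Part} (ii). By (i), the corridors have $\delta^*=\delta_{\rm opt}$. Conversely, let $\mu\in\mathcal M$ be periodic with $\delta^*[\mu]=\delta_{\rm opt}$. Take positive steady states, with the same periods as $\mu$, for quotas increasing to $\delta_{\rm opt}$. By Lemma~\ref{liou}, they are bounded above and away from zero. A subsequence converges, so $\delta_{\rm opt}$ is sustainable, and $(*)$ applies.

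\emph{Part} (iii). Take $\epsilon=0$. For $T>0$, let $\varphi(x_1)$ be $T$-periodic with mean zero, with $\varphi''=\eta-1$ on an interval of length $\rho T$ and $\varphi''=\eta+1$ on the rest of the period. Direct integration gives $\av{\varphi'^2}=q^2T^2/3$ and $\av{\varphi^2}=q^2(1+2q)T^4/180$, so that
\[
\av\LL=c_*-2q^2T^2+\tfrac1{24}q^2(1+2q)T^4 .
\]
This is nonnegative by Theorem~\ref{red}. For $T=T_\lambda$, the function $\varphi$ is a translate of $S_\lambda-\av{S_\lambda}$. Subtracting the mean does not increase $\av\LL$, so the expression vanishes there. Consequently,
\[
T_{(0,\eta)}^2=\frac{24}{1+2q},\qquad c_*(0,\eta)=\frac{24q^2}{1+2q}.
\]
The expansions follow from \eqref{par} and from smoothness in $\lambda$.
\end{proof}

\section{A few comments on scarce habitats}

Theorem~\ref{main} cannot hold for all proportions $\rho$.

\begin{proposition}\label{discs}
There is $\rho_0>0$ with the following property. If $\rho<\rho_0$, and if $\Gamma/\bar\mu$ is small enough in terms of $\rho$, then a square array of favorable discs with density $\rho$ has a larger $\delta^*$ than every periodic landscape in $\mathcal M$ that depends on one variable only.
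\end{proposition}

\begin{proof}
By scaling, we may take $D=\nu=1$ and $\bar\mu=2$. Write $\|g\|=\av{g^2}^{1/2}$.

Suppose that a periodic landscape $\mu(x_1)\in\mathcal M$ sustains $\delta=a^2/4\ge1$, with a periodic steady state $p=\sqrt\delta\exp(v(x_1))$. Then
\begin{equation}\label{oned}
v''+v'^2=a\cosh v-\mu .
\end{equation}
Averaging \eqref{sta} gives $a^2\le\av{\mu^2}\le4+\Gamma^2$. By Lemma~\ref{liou}, $v\to0$ uniformly as $\Gamma\to0$. For small $\Gamma$, we thus have $v''\le h:=2\rho\Gamma+2v^2$. Taylor's formula at $x\pm r$ gives
\[
r|v'(x)|\le|v(x-r)|+|v(x)|+|v(x+r)|+r\int_{x-r}^{x+r}h .
\]
With $r=12$, we get $\|v'\|\le\frac14\|v\|+24\|h\|\le\frac12\|v\|+48\rho\Gamma$. Averaging \eqref{oned} now yields $2\ge a+\|v\|^2-\|v'\|^2\ge a-C\rho^2\Gamma^2$. Hence $\delta^*[\mu]\le1+C\rho^2\Gamma^2$.

On the unit torus, let $g+\rho$ be the indicator function of a disc of area $\rho$, and let $\mu=2+\Gamma g$. Solve
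\[
-\Delta p_1=g,\quad\av{p_1}=0,\qquad \Delta p_2=p_1^2-gp_1+J,\quad J:=\|\nabla p_1\|^2-\|p_1\|^2 .
\]
Then $1+\Gamma p_1+\Gamma^2p_2$ is a positive subsolution for a quota $1+J\Gamma^2-O(\Gamma^3)$. The Fourier coefficients of $g$ satisfy $|\hat g(n)|\le\rho$, and $|\hat g(n)|\ge\rho/2$ for $0<|n|\le c\rho^{-1/2}$. Therefore $J\ge c\rho^2\log(1/\rho)-C\rho^2$. We conclude by taking first $\rho$ and then $\Gamma$ small.
\end{proof}

\section{Discussion}

We have determined the planar landscapes that support the largest constant harvest, for weak contrast and nearly equal amounts of the two habitats. The answer reflects a competition between the two variable terms of $\LL$. Variations of the density raise the mean growth, because individuals accumulate in the favorable habitat. They also move the density away from its most productive value. The first effect dominates at small scales and the second at large scales, so the optimum has a finite wavelength.

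This places the trend observed in \cite{rc} in a wider picture. Those computations used a cell of side $1$, with $D=1$ and $\mu^-=0$. By Proposition~\ref{scale}(ii), dilating any of those landscapes by a large factor $L$ reduces its yield to $O(L^{-4})$, although it improves persistence without harvesting. Aggregation therefore benefits the yield only up to a length set by dispersal and growth.

Our result has limits. The constant $\kappa_0$ comes from compactness arguments and is not explicit, and the strong contrast and the proportion $\rho=0.2$ used in \cite{rc} are not covered by Theorem~\ref{main}. Proposition~\ref{discs} shows that the optimal geometry must change as $\rho$ decreases, but it does not identify the new optimum. Lastly, the calibration uses the fact that the level sets of $\varphi$ are curves, and we make no claim in higher dimensions.

\begin{thebibliography}{99}

\bibitem{bkp} V.~F. Babenko, V.~A. Kofanov, and S.~A. Pichugov, \emph{Exact Kolmogorov-type inequalities with bounded leading derivative in the case of low smoothness}, Ukra\"{\i}n. Mat. Zh., 53 (2001), 1299--1308.

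\bibitem{bhr} H. Berestycki, F. Hamel, and L. Roques, \emph{Analysis of the periodically fragmented environment model: I. Species persistence}, J. Math. Biol., 51 (2005), 75--113.

\bibitem{cc} R.~S. Cantrell and C. Cosner, \emph{Spatial Ecology via Reaction-Diffusion Equations}, Wiley, 2003.

\bibitem{dr} S. Daneri and E. Runa, \emph{A rigorous approach to pattern formation for isotropic isoperimetric problems with competing nonlocal interactions}, arXiv:2406.13773.

\bibitem{gs} A. Giuliani and R. Seiringer, \emph{Periodic striped ground states in Ising models with competing interactions}, arXiv:1509.00057.

\bibitem{hl} J. Heo and Y. Lee, \emph{Optimizing resource distribution in a one-dimensional logistic diffusion model}, arXiv:2511.15428.

\bibitem{mnp1} I. Mazari, G. Nadin, and Y. Privat, \emph{Optimal location of resources maximizing the total population size in logistic models}, arXiv:1907.05034.

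\bibitem{mnp2} I. Mazari, G. Nadin, and Y. Privat, \emph{Optimisation of the total population size for logistic diffusive equations: bang-bang property and fragmentation rate}, arXiv:2105.10169.

\bibitem{mrb} I. Mazari and D. Ruiz-Balet, \emph{A fragmentation phenomenon for a non-energetic optimal control problem: optimisation of the total population size in logistic diffusive models}, arXiv:2005.08515.

\bibitem{re1} D. Reggiani, \emph{Global minimality of lamellae for isotropic Ohta--Kawasaki and Yukawa energies}, arXiv:2610.08485.

\bibitem{re2} D. Reggiani, \emph{A calibration approach to lamellar minimizers of the Ohta--Kawasaki and Yukawa energies}, arXiv:2612.39434.

\bibitem{rc} L. Roques and M.~D. Chekroun, \emph{On population resilience to external perturbations}, SIAM J. Appl. Math., 68 (2007), 133--153; arXiv:1006.2576. Theorem numbers refer to the arXiv version.

\bibitem{rc2} L. Roques and M.~D. Chekroun, \emph{Does reaction-diffusion support the duality of fragmentation effect?}, arXiv:0907.0990.

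\bibitem{rh} L. Roques and F. Hamel, \emph{Mathematical analysis of the optimal habitat configurations for species persistence}, Math. Biosci., 210 (2007), 34--59.

\bibitem{skt} N. Shigesada, K. Kawasaki, and E. Teramoto, \emph{Traveling periodic waves in heterogeneous environments}, Theoret. Population Biol., 30 (1986), 143--160.

\end{thebibliography}

\end{document}
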